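\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\oJ}{\overline{J}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oDelta}{\overline{\Delta}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\lV}{\lVert}
\newcommand{\rV}{\rVert}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Energy inequalities for fractional GJMS operators]{A direct proof of the energy inequalities for fractional GJMS operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

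\begin{abstract}
We give a short proof of Case's inequalities, which bound the energies of the weighted conformal Laplacian and the weighted Paneitz operator on a compactified Poincar\'e--Einstein manifold from below by the energy of a fractional GJMS operator. Earlier proofs pass through a family of conformally covariant boundary operators and a symmetric form built from them. We need neither. After rescaling, an arbitrary extension differs from the scattering solution by a function which is square integrable for the complete metric, and such a function can be cut off at no cost in energy. Only one boundary integral then remains to be computed. The argument also produces a remainder term.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Graham and Zworski~\cite{GZ} used scattering theory to attach to the boundary of a Poincar\'e--Einstein manifold a family $P_{2\gamma}$ of conformally covariant analogues of $(-\Delta)^\gamma$, the fractional GJMS operators. These operators are nonlocal, but their energies can be computed locally in the interior. One extends the boundary function by solving a degenerate elliptic equation and takes a weighted energy of the extension. This is due to Caffarelli and Silvestre~\cite{CS} and R.\ Yang~\cite{Yang} on Euclidean space, and to Chang and Gonz\'alez~\cite{CG} and Case and Chang~\cite{CC} on Poincar\'e--Einstein manifolds.

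Case~\cite{Case} proved that, under a spectral hypothesis, every other extension has larger energy. The purpose of this article is to give an elementary proof of his two main theorems, which we now state. The notation is recalled in Section~\ref{sec:bg}. In both statements $r$ is a geodesic defining function, $g=\rho^2g_+$ and $h=g\rv_{TM}$, and integrals over $X$ and $M$ are taken against $\rho^m\dvol_g$ and $\dvol_h$.

\begin{thm}[{\cite[Theorem~1.1]{Case}}]
\label{thm:one}
Let $\gamma\in(0,1)$ and $m=1-2\gamma$. Suppose that the Poincar\'e--Einstein manifold $(X^{n+1},M^n,g_+)$ has $\lambda_1(-\Delta_{g_+})>\frac{n^2}{4}-\gamma^2$, and that the defining function $\rho$ satisfies
\[ \rho=r+\Phi r^{1+2\gamma}+o(r^{1+2\gamma}),\qquad \Phi\in C^\infty(M). \]
If $f\in C^\infty(M)$ and $U\in C^\infty(X)$ satisfy $\lv U-f\rv\leq C\rho^{2\gamma}$ near $M$, then
\begin{equation}
\label{eqn:one}
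\int_X\left(\lv\nabla U\rv^2+\frac{m+n-1}{2}J_\phi^mU^2\right)
\geq-\frac{2\gamma}{d_\gamma}\oint_M\left(f\,P_{2\gamma}f-\frac{n-2\gamma}{2}d_\gamma\Phi f^2\right),
\end{equation}
with equality exactly when $L_{2,\phi}^mU=0$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.2]{Case}}]
\label{thm:two}
Let $\gamma\in(1,2)$ and $m=3-2\gamma$. Suppose that the Poincar\'e--Einstein manifold $(X^{n+1},M^n,g_+)$ has $\lambda_1(-\Delta_{g_+})>\frac{n^2}{4}-(2-\gamma)^2$, and that the defining function $\rho$ satisfies
\[ \rho=r+\rho_2r^3+\Phi r^{1+2\gamma}+o(r^{1+2\gamma}),\qquad \rho_2,\Phi\in C^\infty(M). \]
If $f\in C^\infty(M)$ and $U\in C^\infty(X)$ satisfy $\lv U-f\rv\leq C\rho^2$ near $M$, then
\begin{multline}
\label{eqn:two}
\int_X\left((\Delta_\phi U)^2-\left(4P-(n-2\gamma+2)J_\phi^mg\right)(\nabla U,\nabla U)+\frac{n-2\gamma}{2}Q_\phi^mU^2\right)\\
\geq\frac{8\gamma(\gamma-1)}{d_\gamma}\oint_M\left(f\,P_{2\gamma}f-\frac{n-2\gamma}{2}d_\gamma\Phi f^2\right),
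\end{multline}
with equality exactly when $L_{4,\phi}^mU=0$.
\end{thm}

The hypotheses on $U$ are weaker than in~\cite{Case}, where $U$ has an expansion $f+\psi\rho^{2\gamma}+o(\rho^{2\gamma})$ or $f+f_2\rho^2+\psi\rho^{2\gamma}+o(\rho^{2\gamma})$, respectively. We assume nothing about the derivatives of $U$, and as usual an energy is $+\infty$ if its leading term is not integrable. The curvature terms involve derivatives of $\rho$, so the expansion of $\rho$ is understood to be differentiable, as it is implicitly in~\cite{Case}.

The proof in~\cite{Case} constructs two boundary operators for $L_{2,\phi}^m$ and four for $L_{4,\phi}^m$. It verifies their conformal covariance, assembles them into a symmetric form, and evaluates them on solutions. The energy is then minimized in a weighted Sobolev space, for which a trace theorem is proved, and the minimizer is identified by uniqueness for a boundary value problem. The scheme of boundary operators and a symmetric form was extended to all noninteger orders on the half space by Case~\cite{CaseFlat} and on Poincar\'e--Einstein manifolds by Flynn, Lu and Q.\ Yang~\cite{FLY}; see also~\cite{GYZ} for the ball. The operators of~\cite{FLY} have simple expressions in terms of $\Delta_{g_+}$. However, one must still prove the symmetry of the form and study its Dirichlet problem, and the form must be converted into an interior integral to reach~\eqref{eqn:two}.

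Our proof uses none of this machinery. Let $v$ be the solution which defines $P_{2\gamma}f$, and write $U=V+W$ with $V=\rho^{-(n-2\gamma)/2}v$. The boundary condition on $U$ implies that $\rho^{(n-2\gamma)/2}W\in L^2(X,g_+)$, and consequently $W$ is a limit in energy of compactly supported functions. For these there are no boundary terms, so it is immediate that they are orthogonal to $V$ and have positive energy. Thus the only boundary term ever computed is that of the single function $V$, and only one of its summands survives in the limit.

The individual ingredients are not new. The splitting $U=V+W$ is the classical Dirichlet principle, which underlies all of the work above. The cutoff argument goes back to Gaffney~\cite{Gaffney}, and Hardy-type inequalities are central to the treatment of the flat extension problem by Cora and Musina~\cite{CM}. The factorization in Lemma~\ref{lem:factor} and the value of the energy of $V$ are due to Case and Chang~\cite{CC}; we prove both again. Our contribution is to show that these ingredients suffice. For extensions of finite energy, the only results we quote are the expansions of $g_+$ and $v$ and the conformal covariance of the unweighted conformal Laplacian and Paneitz operator. We do not treat $\gamma>2$, and we do not recover the boundary operators, which have other uses.

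The article is arranged as follows.

In Section~\ref{sec:bg} we fix notation and express the weighted operators through $\Delta_{g_+}$.

In Section~\ref{sec:asymptotics} we compute the energy of $V$.

In Section~\ref{sec:inequality} we carry out the cutoff argument and prove Theorems~\ref{thm:one} and~\ref{thm:two}.

In Section~\ref{sec:refine}, which is not needed for these theorems, we obtain by the same argument Case's inequality with two boundary data and the necessity of the spectral condition.

\section{Background}
\label{sec:bg}

Throughout, $\gamma\in(0,2)\setminus\{1\}$, the function $\rho$ is as in Theorem~\ref{thm:one} or~\ref{thm:two}, and
\[ k=\lfloor\gamma\rfloor+1,\qquad m=2k-1-2\gamma,\qquad a=\frac{n-2\gamma}{2}. \]
Thus $\lv m\rv<1$ and $m+n+1=2a+2k$. Unless another measure is shown, $L^2$ and its norm $\lV\cdot\rV$ refer to $\rho^m\dvol_g$. Note that
\begin{equation}
\label{eqn:powers}
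\rho^p\in L^2\quad\Longleftrightarrow\quad p>\gamma-k .
\end{equation}

\subsection{Scattering theory}

A Poincar\'e--Einstein manifold $(X^{n+1},M^n,g_+)$, $n\geq3$, is a conformally compact manifold with $\Ric(g_+)=-ng_+$ and smooth conformal infinity $M=\partial\oX$. A representative $h$ of the conformal infinity determines a geodesic defining function $r$ and a collar $[0,\delta)\times M$ on which
\begin{equation}
\label{eqn:collar}
g_0:=r^2g_+=dr^2+h_r,\qquad h_r=h-r^2\oP+O(r^3);
\end{equation}
see~\cite{CDLS,FG}. Bars denote objects of $(M,h)$, with $\oP$ the Schouten tensor and $\oJ$ its trace. Functions on $M$ are extended to the collar independently of $r$. For functions on the collar, $R=O(r^p)$ means that each coordinate derivative of $R$ of order $j\geq0$ is bounded by a multiple of $r^{p-j}$. The symbol $o(r^p)$ is used in the same way, with uniform limits.

Put $A_\nu=-\Delta_{g_+}-\frac{n^2}{4}+\nu^2$, and suppose that $\nu\in(0,2)\setminus\{1\}$ and that $\frac{n^2}{4}-\nu^2$ is not in the spectrum of $-\Delta_{g_+}$. For $f\in C^\infty(M)$, the Poisson operator of~\cite{GZ} gives a solution $v=\mP(\frac n2+\nu)f$ of $A_\nu v=0$ of the form $v=r^{\frac n2-\nu}F+r^{\frac n2+\nu}G$, where
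\begin{equation}
\label{eqn:poisson}
\begin{split}
F&=f+\frac{-\oDelta f+(\frac n2-\nu)\oJ f}{4(1-\nu)}\,r^2+O(r^4),\\
G&=d_\nu^{-1}P_{2\nu}f+O(r^2),\qquad d_\nu=2^{2\nu}\frac{\Gamma(\nu)}{\Gamma(-\nu)} .
\end{split}
\end{equation}
This is the definition of $P_{2\nu}$. The absence of an $r^3$ term in $F$ holds also for $n=3$, because the $r^3$ coefficient of $h_r$ is trace-free. We therefore need not assume $2\gamma<n$.

\subsection{Smooth metric measure spaces}

Let $P$ be the Schouten tensor of $g=\rho^2g_+$ and $J$ its trace. The smooth metric measure space $(\oX,g,\rho,m,1)$ has divergence $\delta_\phi Z=\rho^{-m}\operatorname{div}(\rho^mZ)$, Laplacian $\Delta_\phi=\delta_\phi\nabla$, and curvatures
\begin{align*}
J_\phi^m&=\frac{R-2m\rho^{-1}\Delta\rho-m(m-1)\rho^{-2}(\lv\nabla\rho\rv^2-1)}{2(m+n)},\\
P_\phi^m&=\frac{\Ric-m\rho^{-1}\nabla^2\rho-J_\phi^mg}{m+n-1},\\
Q_\phi^m&=-\Delta_\phi J_\phi^m-2\lv P_\phi^m\rv^2-\frac2m\left(J_\phi^m-\tr P_\phi^m\right)^2+\frac{m+n+1}{2}(J_\phi^m)^2 .
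\end{align*}
With $T=4P_\phi^m-(m+n-1)J_\phi^mg$, its weighted conformal Laplacian and weighted Paneitz operator are
\begin{align*}
L_{2,\phi}^mU&=-\Delta_\phi U+\tfrac{m+n-1}{2}J_\phi^mU,\\
L_{4,\phi}^mU&=\Delta_\phi^2U+\delta_\phi\left(T(\nabla U)\right)+\tfrac{m+n-3}{2}Q_\phi^mU .
\end{align*}
When $m$ is a positive integer, these are the conformal Laplacian and the Paneitz operator of $(X\times S^m,g\oplus\rho^2d\theta^2)$, acting on functions of $X$.\footnote{The last coefficient of $Q_\phi^m$ is misprinted as $\frac{m+n-1}{2}$ in arXiv:1509.08347. The value above is the one for which this description, and the conformal covariance used in~\cite{Case}, are valid.}

The Schouten tensor of $g_+=\rho^{-2}g$ is $-\frac12g_+$, so the transformation law for the Schouten tensor reads
\begin{equation}
\label{eqn:einstein}
P+\rho^{-1}\nabla^2\rho=yg,\qquad y:=\tfrac12\rho^{-2}\left(\lv\nabla\rho\rv^2-1\right).
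\end{equation}
Inserting this, $R=2nJ$ and $\Ric=(n-1)P+Jg$ into the definitions gives
\begin{equation}
\label{eqn:curv}
\begin{gathered}
J_\phi^m=J-my,\qquad P_\phi^m=P,\\
Q_\phi^m=-\Delta_\phi J_\phi^m-2\lv P\rv^2-2my^2+\tfrac{m+n+1}{2}(J_\phi^m)^2 .
\end{gathered}
\end{equation}
The last formula also gives the meaning of $Q_\phi^m$ when $m=0$.

We abbreviate $L=L_{2k,\phi}^m$ and define
\[ e(U,W)=\begin{cases}
\lp\nabla U,\nabla W\rp+aJ_\phi^mUW,&k=1,\\
\Delta_\phi U\,\Delta_\phi W-T(\nabla U,\nabla W)+aQ_\phi^mUW,&k=2.
\end{cases} \]
Set $\mE(U,W)=\int_Xe(U,W)$, where the integral is the limit of the integrals over $X\setminus\{r<\varepsilon\}$. Then $\mE(U):=\mE(U,U)$ is the left side of~\eqref{eqn:one} or~\eqref{eqn:two}, and integration by parts gives
\begin{equation}
\label{eqn:ibp}
\mE(U,W)=\int_XW\,LU\qquad\text{for $U\in C^\infty(X)$ and $W\in C_c^\infty(X)$.}
\end{equation}

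\begin{lem}
\label{lem:factor}
Let $L_+=A_\gamma$ if $k=1$ and $L_+=A_\gamma A_{2-\gamma}$ if $k=2$. Then
\[ LU=\rho^{-a-2k}L_+(\rho^aU). \]
\end{lem}

\begin{proof}
Let $L'$ be the operator $L_{2k,\phi}^m$ formed with $(g_+,1)$ in place of $(g,\rho)$. For the moment let $m$ vary, with $a=\frac{m+n+1}{2}-k$. If $m$ is a positive integer, then $g\oplus\rho^2d\theta^2=\rho^2(g_+\oplus d\theta^2)$, and the covariance of the conformal Laplacian and of the Paneitz operator~\cite{Paneitz} gives $LU=\rho^{-a-2k}L'(\rho^aU)$. By~\eqref{eqn:curv}, both sides are polynomials in $m$ at each point. Hence the identity holds for all $m$.

Now return to $m=2k-1-2\gamma$ and put $s=\frac n2+\gamma$. For $(g_+,1)$ we have $P=-\frac12g_+$ and $y=-\frac12$, so $J_\phi^m=k-1-s$. If $k=1$, then $L'=-\Delta_{g_+}-as$. If $k=2$, then
\[ T=\bigl(as+(a+2)(s-2)\bigr)g_+,\qquad Q_\phi^m=(a+2)s(s-2), \]
and so $L'=(\Delta_{g_+}+as)(\Delta_{g_+}+(a+2)(s-2))$. Since $as=\frac{n^2}{4}-\gamma^2$ and $(a+2)(s-2)=\frac{n^2}{4}-(2-\gamma)^2$, in both cases $L'=L_+$.
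\end{proof}

\section{The energy of the scattering solution}
\label{sec:asymptotics}

Assume that $\frac{n^2}{4}-\gamma^2$ is not in the spectrum of $-\Delta_{g_+}$. Fix $f\in C^\infty(M)$ and set
\[ V=\rho^{-a}\,\mP\left(\tfrac n2+\gamma\right)f,\qquad b=d_\gamma^{-1}P_{2\gamma}f-a\Phi f . \]
Lemma~\ref{lem:factor} gives $LV=0$. The right sides of~\eqref{eqn:one} and~\eqref{eqn:two} are $-2\gamma\oint_Mfb$ and $8\gamma(\gamma-1)\oint_Mfb$. We show that they equal $\mE(V)$.

On the collar write $\rho=e^\sigma r$, so that $g=e^{2\sigma}g_0$ and $V=e^{-a\sigma}(F+r^{2\gamma}G)$. By~\eqref{eqn:einstein} with $\rho=r$, the Schouten tensor of $g_0$ is $-\frac1{2r}\partial_rh_r$. Therefore, with all norms and derivatives on the right taken with respect to $g_0$,
\begin{align}
\label{eqn:P}
P&=-\tfrac1{2r}\partial_rh_r-\nabla^2\sigma+d\sigma\otimes d\sigma-\tfrac12\lv d\sigma\rv^2g_0,\\
\label{eqn:y}
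e^{2\sigma}y&=r^{-1}\partial_r\sigma+\tfrac12\lv d\sigma\rv^2,\\
\label{eqn:lap}
e^{2\sigma}\Delta_\phi&=\partial_r^2+\tfrac mr\partial_r+\Delta_{h_r}+\tfrac12\tr_{h_r}(\partial_rh_r)\,\partial_r+(m+n-1)\lp d\sigma,d\,\cdot\,\rp .
\end{align}
On $\{r=\varepsilon\}$ the outward unit normal is $-e^{-\sigma}\partial_r$, and the weighted area element divided by $\varepsilon^m$ tends uniformly to $\dvol_h$.

\subsection{The case $\gamma\in(0,1)$}

\begin{prop}
\label{prop:V1}
We have $\lv J_\phi^m\rv\leq C\rho^{2\gamma-2}$, $V=f+O(r^{2\gamma})$, $\nabla V\in L^2$, and $\mE(V)=-2\gamma\oint_Mfb$.
\end{prop}

\begin{proof}
Here $\sigma=\Phi r^{2\gamma}+o(r^{2\gamma})$, so the bound on $J_\phi^m=J-my$ follows from~\eqref{eqn:P} and~\eqref{eqn:y}. By~\eqref{eqn:poisson}, $V=f+br^{2\gamma}+o(r^{2\gamma})$. Thus $\lv\nabla V\rv\leq C(1+\rho^{2\gamma-1})$, which is in $L^2$ by~\eqref{eqn:powers}. Since $LV=0$, Green's formula gives
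\[ \mE(V)=-\oint_M\lim_{r\to0}r^mV\,\partial_rV=-2\gamma\oint_Mfb. \qedhere \]
\end{proof}

\subsection{The case $\gamma\in(1,2)$}

\begin{prop}
\label{prop:V2}
We have $\lv T\rv+\rho^2\lv Q_\phi^m\rv\leq C$, $V=f+O(r^2)$, $\nabla V\in L^2$, $\Delta_\phi V\in L^2$, and $\mE(V)=8\gamma(\gamma-1)\oint_Mfb$.
\end{prop}

\begin{proof}
Here, for some $f_2\in C^\infty(M)$,
\[ \sigma=\rho_2r^2+\Phi r^{2\gamma}+o(r^{2\gamma}),\qquad V=f+f_2r^2+br^{2\gamma}+o(r^{2\gamma}). \]
In particular $\sigma=O(r^2)$. Hence $P$ and $y$ are $O(1)$, and~\eqref{eqn:curv} gives the bounds on $T$ and $Q_\phi^m$.

Because $\gamma<2$, anything which is $O(r^2)$ is $o(r^{2\gamma-2})$. Moreover $\partial_r\sigma$, $\partial_rV$ and $\partial_rh_r$ are $O(r)$, while the first two tangential derivatives of $\sigma$ and of $V-f$ are $o(r^{2\gamma-2})$. So the last two terms of~\eqref{eqn:lap}, applied to $V$, are $o(r^{2\gamma-2})$, as is $\Delta_{h_r}V-\oDelta f$. Since $(\partial_r^2+\frac mr\partial_r)r^p=p(p+2-2\gamma)r^{p-2}$, we obtain
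\begin{equation}
\label{eqn:lapV}
\Delta_\phi V=\oDelta f+4(2-\gamma)f_2+4\gamma b\,r^{2\gamma-2}+o(r^{2\gamma-2}).
\end{equation}
Thus $\nabla V$ and $\Delta_\phi V$ are bounded, and so lie in $L^2$. For a tangential coordinate field $\partial_i$, the same estimates and~\eqref{eqn:P} give
\begin{equation}
\label{eqn:mixed}
T(\partial_i,\partial_r)=4P(\partial_i,\partial_r)=o(r^{2\gamma-3})=o(r^{-m}).
\end{equation}

Since $LV=0$, Green's formula gives
\begin{equation}
\label{eqn:green}
\mE(V)=\oint_M\lim_{r\to0}r^m\Bigl(V\,\partial_r\Delta_\phi V-\partial_rV\,\Delta_\phi V+V\,T(\nabla V,\partial_r)\Bigr),
\end{equation}
provided that the limit exists uniformly. The last two terms tend to zero, by~\eqref{eqn:mixed} and because $r^m\partial_rV=O(r^{m+1})$. The first tends to $8\gamma(\gamma-1)fb$, by~\eqref{eqn:lapV}.
\end{proof}

\section{The energy inequality}
\label{sec:inequality}

The rest of the proof treats the two cases together. Write $D=\nabla$ if $k=1$ and $D=\Delta_\phi$ if $k=2$, and set
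\[ \lV W\rV_*^2=\int_XN(W),\qquad N(W)=\lv DW\rv^2+\rho^{2-2k}\lv\nabla W\rv^2+\rho^{-2k}W^2 . \]
Fix a smooth function $\chi\colon\mathbb{R}\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let $\chi_\varepsilon\in C_c^\infty(X)$ equal $\chi(r/\varepsilon)$ on the collar and $1$ elsewhere. Uniformly in small $\varepsilon$,
\begin{equation}
\label{eqn:chi}
\lv\nabla\chi_\varepsilon\rv\leq C\rho^{-1},\qquad\lv\Delta_\phi\chi_\varepsilon\rv\leq C\rho^{-2}.
\end{equation}

\begin{lem}
\label{lem:cutoff}
If $W\in C^\infty(X)$ and $\rho^{-k}W,\,DW\in L^2$, then $\lV W\rV_*<\infty$ and $\lV W-\chi_\varepsilon W\rV_*\to0$ as $\varepsilon\to0$.
\end{lem}

\begin{proof}
Finiteness is clear if $k=1$. If $k=2$, put $\zeta=\chi_\varepsilon/\rho$, so that $\lv\nabla\zeta\rv\leq C\rho^{-2}$. Then
\begin{align*}
\lV\zeta\nabla W\rV^2&=-\int_X\left(\zeta^2W\Delta_\phi W+2\zeta W\lp\nabla\zeta,\nabla W\rp\right)\\
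&\leq\lV\rho^{-2}W\rV\left(\lV\Delta_\phi W\rV+C\lV\zeta\nabla W\rV\right).
\end{align*}
So $\lV\zeta\nabla W\rV$ is bounded independently of $\varepsilon$, and $\rho^{-1}\nabla W\in L^2$ by Fatou's lemma. In both cases, \eqref{eqn:chi} and the product rule give $N((1-\chi_\varepsilon)W)\leq CN(W)$. The left side vanishes outside $\{r\leq2\varepsilon\}$, so its integral tends to zero.
\end{proof}

\begin{prop}
\label{prop:dirichlet}
Suppose that, for some $c>0$,
\begin{equation}
\label{eqn:coercive}
\int_Xw\,L_+w\,\dvol_{g_+}\geq c\int_Xw^2\,\dvol_{g_+}\qquad\text{for all $w\in C_c^\infty(X)$.}
\end{equation}
Let $V$ be a bounded solution of $LV=0$ such that $\nabla V,DV\in L^2$ and the limit $\mE(V)$ exists and is finite. If $U\in C^\infty(X)$ and $\rho^{-k}(U-V)\in L^2$, then
\begin{equation}
\label{eqn:remainder}
\mE(U)\geq\mE(V)+c\,\lV\rho^{-k}(U-V)\rV^2 .
\end{equation}
Moreover, $LU=0$ if and only if $U=V$.
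\end{prop}

\begin{proof}
Put $W=U-V$, and suppose first that $DU\in L^2$. The curvature bounds in Propositions~\ref{prop:V1} and~\ref{prop:V2} and the Cauchy--Schwarz inequality give
\[ \int_X\lv e(Z,Z')\rv\leq C\lV Z\rV_*\lV Z'\rV_*,\qquad\int_X\lv e(V,Z)\rv\leq C\lV Z\rV_* \]
for all $Z,Z'\in C^\infty(X)$. In the second estimate, the term without derivatives is at most $C\rho^{2\gamma-1}\cdot\rho^{-1}\lv Z\rv$ if $k=1$ and at most $C\rho^{-2}\lv Z\rv$ if $k=2$, and we use~\eqref{eqn:powers}. By Lemma~\ref{lem:cutoff}, we may therefore compute with the compactly supported functions $W_\varepsilon=\chi_\varepsilon W$ and pass to the limit. Set $w_\varepsilon=\rho^aW_\varepsilon$ and note that $\rho^m\dvol_g=\rho^{2a+2k}\dvol_{g_+}$. Then~\eqref{eqn:ibp}, Lemma~\ref{lem:factor} and~\eqref{eqn:coercive} yield
\begin{align*}
\mE(V,W)&=\lim_{\varepsilon\to0}\int_XW_\varepsilon\,LV=0,\\
\mE(W)&=\lim_{\varepsilon\to0}\int_Xw_\varepsilon\,L_+w_\varepsilon\,\dvol_{g_+}\geq c\,\lV\rho^{-k}W\rV^2 .
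\end{align*}
Since $\mE(U)=\mE(V)+2\mE(V,W)+\mE(W)$, this proves~\eqref{eqn:remainder}. If $LU=0$, then $\mE(W)=\lim\mE(W,W_\varepsilon)=\lim\int_XW_\varepsilon\,LW=0$, and hence $W=0$.

If $DU\notin L^2$, then $\mE(U)=+\infty$ and we need only check that $LU\neq0$. (This case does not arise when $U$ has a differentiable expansion as in~\cite{Case}.) On a complete manifold, every power of the Laplacian is essentially self-adjoint on $C_c^\infty$~\cite{Chernoff}. So is $L_+$, whose graph norm is equivalent to that of $\Delta_{g_+}^k$. By~\eqref{eqn:coercive}, $L_+C_c^\infty(X)$ is then dense in $L^2(X,g_+)$. If $LU=0$, then $\rho^aW\in L^2(X,g_+)$ is orthogonal to this subspace. This forces $U=V$, contradicting $DV\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
Write $\lambda_1=\lambda_1(-\Delta_{g_+})$. In both theorems $\lambda_1>\frac{n^2}{4}-\gamma^2$, so the function $V$ of Section~\ref{sec:asymptotics} is defined. If $k=1$, then~\eqref{eqn:coercive} holds with $c=\lambda_1-\frac{n^2}{4}+\gamma^2$. If $k=2$, then
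\[ L_+=A_{2-\gamma}^2+4(\gamma-1)A_{2-\gamma}, \]
so~\eqref{eqn:coercive} holds with $c=4(\gamma-1)\bigl(\lambda_1-\frac{n^2}{4}+(2-\gamma)^2\bigr)$.

By Propositions~\ref{prop:V1} and~\ref{prop:V2}, $V$ satisfies the hypotheses of Proposition~\ref{prop:dirichlet}, and $\mE(V)$ is the right side of~\eqref{eqn:one} or~\eqref{eqn:two}. Also, $\rho^{-k}\lv U-V\rv$ is at most $C\rho^{2\gamma-1}$ if $k=1$ and is bounded if $k=2$, so it lies in $L^2$. Proposition~\ref{prop:dirichlet} now gives the inequalities. It also shows that equality, $U=V$, and $LU=0$ are equivalent.
\end{proof}

\section{Some refinements}
\label{sec:refine}

In~\cite[Section~5]{Case}, Theorem~\ref{thm:two} is extended to functions with an additional term $\psi\rho^{2\gamma-2}$. For us this changes only the choice of $V$.

\begin{thm}
\label{thm:twodata}
In Theorem~\ref{thm:two}, replace the hypothesis on $\lambda_1$ by the weaker one that the spectrum of $-\Delta_{g_+}$ is disjoint from $I=[\frac{n^2}{4}-\gamma^2,\frac{n^2}{4}-(2-\gamma)^2]$. If $f,\psi\in C^\infty(M)$ and $U\in C^\infty(X)$ satisfy $\lv U-f-\psi\rho^{2\gamma-2}\rv\leq C\rho^2$ near $M$, then
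\begin{align*}
\mE(U)&\geq\frac{8\gamma(\gamma-1)}{d_\gamma}\oint_M\left(f\,P_{2\gamma}f-ad_\gamma\Phi f^2\right)+\frac{d_\gamma}{2\gamma(\gamma-1)}\oint_M\psi\,P_{4-2\gamma}\psi\\
&\quad+4\oint_M\Bigl(\lp\onabla f,\onabla\psi\rp+a(2-\gamma)\bigl(\oJ+4(\gamma-1)\rho_2\bigr)f\psi\Bigr),
\end{align*}
with equality exactly when $L_{4,\phi}^mU=0$.
\end{thm}

\begin{proof}
The operator $L_+$ is a monic quadratic polynomial in $-\Delta_{g_+}$ whose roots are the endpoints of $I$, so~\eqref{eqn:coercive} follows from the spectral theorem. Put $\kappa=2\gamma-2$ and
\[ V=\rho^{-a}\left(\mP(\tfrac n2+\gamma)f+\mP(\tfrac n2+2-\gamma)\psi\right). \]
Then $LV=0$, and~\eqref{eqn:poisson} gives $V=f+\psi r^\kappa+f_2r^2+b_2r^{2\gamma}+o(r^{2\gamma})$, where
\begin{align*}
f_2&=d_{2-\gamma}^{-1}P_{4-2\gamma}\psi+\tfrac1{2\kappa}\left(\oDelta f-a\oJ f\right)-a\rho_2f,\\
b_2&=b+\tfrac1{2\kappa}\left(-\oDelta\psi+(a+\kappa)\oJ\psi\right)-a\rho_2\psi .
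\end{align*}
From~\eqref{eqn:lap} and $\frac12\tr_{h_r}(\partial_rh_r)=-\oJ r+O(r^2)$ we find
\[ \Delta_\phi V=\oDelta f+4(2-\gamma)f_2+\Bigl(4\gamma b_2+\oDelta\psi+\kappa\bigl(4(a+1)\rho_2-\oJ\bigr)\psi\Bigr)r^\kappa+o(r^\kappa). \]
Thus $V$ and $\Delta_\phi V$ are bounded, $\lv\nabla V\rv\leq C(1+\rho^{2\gamma-3})\in L^2$, and $\lv U-V\rv\leq C\rho^2$. By Proposition~\ref{prop:dirichlet}, it remains to evaluate~\eqref{eqn:green}.

As $r\to0$ we have $r^m\partial_rV\to\kappa\psi$ and, by~\eqref{eqn:P} and~\eqref{eqn:y},
\[ T(\partial_r,\partial_r)\to\tau:=-8\rho_2-2(a+1)\bigl(\oJ-4(2-\gamma)\rho_2\bigr). \]
Using~\eqref{eqn:mixed} and $\oint_Mf\oDelta\psi=\oint_M\psi\oDelta f$, we obtain
\[ \mE(V)=\kappa\oint_M\Bigl(4\gamma fb_2-4(2-\gamma)\psi f_2+\bigl(4\kappa(a+1)\rho_2-\kappa\oJ+\tau\bigr)f\psi\Bigr). \]
Now substitute $f_2$ and $b_2$. The coefficients of $\lp\onabla f,\onabla\psi\rp$, $\oJ f\psi$ and $\rho_2f\psi$ are $4$, $4a(2-\gamma)$ and $8\kappa a(2-\gamma)$. The coefficient of $\psi\,P_{4-2\gamma}\psi$ is $-4\kappa(2-\gamma)/d_{2-\gamma}$, which is as stated because $d_\gamma d_{2-\gamma}=16\gamma(\gamma-1)^2(\gamma-2)$.
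\end{proof}

\begin{remark}
Whenever the fractional GJMS operators involved are defined, the spectral hypotheses of Theorems~\ref{thm:one} and~\ref{thm:twodata} are necessary; compare~\cite[Section~5]{Case}. Indeed, if the hypothesis fails, then $L_+$ has negative spectrum. By essential self-adjointness and Lemma~\ref{lem:factor}, some $W\in C_c^\infty(X)$ has $\mE(W)<0$. Then~\eqref{eqn:ibp} gives $\mE(V+tW)=\mE(V)+t^2\mE(W)\to-\infty$ as $t\to\infty$.
\end{remark}

\begin{remark}
The proofs apply equally to $U\in W_{\mathrm{loc}}^{k,2}(X)$, and they use the boundary condition only through $\rho^{-k}(U-V)\in L^2$. For Sobolev functions with smooth traces, this follows from Hardy's inequality
\[ \int_0^\delta r^{p-2}u^2\,dr\leq\frac{4}{(1-p)^2}\int_0^\delta r^p(u')^2\,dr\qquad(p<1,\ u(0)=0). \]
If $k=1$, $\nabla U\in L^2$ and $U$ has trace $f$, apply it to $U-f$ with $p=m$. If $k=2$, suppose that $r^{-m}\partial_r(r^m\partial_rU)\in L^2$ on the collar and that $U$ and $r^m\partial_rU$ have traces $f$ and $\kappa\psi$. With $Z=U-f-\psi r^\kappa$, apply it first to $r^m\partial_rZ$ with $p=-m$, and then to $Z$ with $p=m-2$.
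\end{remark}

\end{document}
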